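\documentclass[reqno,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Rn}{\R^n}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\one}{\mathbf 1}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\proofstep}[2]{\par\medskip\noindent\textbf{Step #1. #2}\par\nopagebreak\smallskip}

\title[Regular stationary Navier--Stokes flows in high dimensions]
{A Short Construction of Regular Stationary Navier--Stokes Flows in All High Dimensions}
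\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li--Yang ($5\le n\le15$) and Wang--Yang ($n\ge16$) proved that the stationary
Navier--Stokes equations on $\R^n$ have a regular solution with Stokes decay
whenever the force is bounded and compactly supported. Both proofs, and a later
simplification by Ma, depend on a local regularity criterion coming from the work
of Frehse--R\r{u}\v{z}i\v{c}ka and Tian--Xin. We give a short self-contained
proof for all $n\ge5$ that needs no regularity criterion. The main observation is
that the Bernoulli function is an admissible weight in a Hardy-type inequality,
which turns the cubic term of the localized energy identity into a linear one.
Three explicit test functions then bound the velocity in $L^\infty$, and a fourth
leads to the sharp decay.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

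We study the system
\begin{equation}\label{eq:NS}
 -\Delta u+(u\cdot\nabla)u+\nabla p=f,\qquad \Div u=0\qquad\text{in }\Rn,
\end{equation}
where $n\ge5$. A distributional solution is called \emph{regular} if
$(u,p)\in W^{2,q}_{\loc}\times W^{1,q}_{\loc}$ for all $1<q<\infty$. Its Bernoulli
function is
\[
 \theta=p+\tfrac12|u|^2,\qquad\text{and}\qquad \theta_+=\max\{\theta,0\}.
\]

\subsection{Background}
Solutions with finite Dirichlet integral are regular when $n\le4$, the case $n=4$
being due to Gerhardt~\cite{Ger}. For $n\ge5$ the energy is supercritical, and the
existence theory for large forces rests on the elliptic equation satisfied by
$\theta$ (see Gilbarg--Weinberger~\cite{GW}). This approach was developed by
Frehse--R\r{u}\v{z}i\v{c}ka~\cite{FR94a,FR94b,FR95a,FR95b}, who reached $n\le15$ on
the torus, and by Struwe~\cite{Str}, who treated $\R^5$. Li--Yang~\cite{LY} obtained
regular solutions with optimal decay on $\Rn$ for $5\le n\le15$, and
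Wang--Yang~\cite{WY} removed the upper bound on $n$.

In \cite{LY} and \cite{WY} the a priori estimate has three stages.
\begin{enumerate}
\item[(a)] One bounds $\theta_+$ in $L^r$ for some $r>n/2$. In \cite{WY} this is done
by writing the source of the Bernoulli equation as the divergence of a field in
$L^2\cap\mathrm{BMO}$, and then using a level-set iteration and a comparison principle.
\item[(b)] One bounds $u$ in $C^1$ by the local criterion
\cite[Proposition~2.3]{LY}. That criterion is derived from the Morrey estimates of
\cite{FR94b} and the $\varepsilon$-regularity theorem of Tian--Xin~\cite{TX}.
\item[(c)] One proves uniform decay. In \cite[Section~4]{WY} this takes a tightness
estimate, a rescaling, the theorem of \cite{TX} again, and a Stokes bootstrap with
about $n/4$ steps.
\end{enumerate}
The simplest earlier proof that we know is that of Ma~\cite[Theorem~1.2]{Ma}. It
shortens stage~(a), replacing BMO and the iteration by a dyadic kernel estimate and
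one power test, and it follows \cite{LY} in stages (b) and (c). The corresponding
problem for homogeneous solutions is solved in \cite{GLWX,Ma}.

\subsection{Main result}
We give a new proof of the following theorem, in which all three stages are carried
out directly.

\begin{theorem}\label{thm:main}
Let $n\ge5$, and let $f\in L^\infty(\Rn;\Rn)$ satisfy
\begin{equation}\label{eq:force}
 \supp f\subset B_{R_0}(0),\qquad \|f\|_\infty\le\Lambda .
\end{equation}
Then \eqref{eq:NS} has a regular solution $(u,p)$ such that, for all $x\in\Rn$,
\begin{equation}\label{eq:decay}
 (1+|x|)^{n-2}|u(x)|+(1+|x|)^{n-1}\bigl(|\nabla u(x)|+|p(x)|\bigr)
 \le C\|f\|_\infty,
\end{equation}
where $C=C(n,R_0,\Lambda)$. The pair $(u,p)$ is given by the Stokes potentials
\eqref{eq:integral}, and it is smooth if $f$ is smooth.
\end{theorem}

\begin{remark}
Taking $\Lambda=\|f\|_\infty$ gives \cite[Theorem~1.1]{WY}, with the same
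normalization of the pressure, and also \cite[Theorem~1.1]{LY}. No result of the
papers discussed above is assumed. Beyond basic facts about Sobolev spaces, we use
only the textbook results stated in Appendix~\ref{app}. The further theorems of
\cite{WY}, on periodic solutions, noncompact forces and far-field profiles, are not
treated here.
\end{remark}

\subsection{Notation and the three estimates}
We write $\jb{x}=1+|x|$, $\omega_n=|S^{n-1}|$, $2^*=\frac{2n}{n-2}$ and
$q_*=\frac{2n}{n+2}$. Integrals and function spaces are over $\Rn$, and
$H^1=W^{1,2}(\Rn)$. Constants $C_n$ depend only on $n$, and constants $C$ only on
$n$, $R_0$, $\Lambda$. For $1\le\alpha<n$ and a scalar, vector or matrix function
$g$, put
\[
 J_\alpha g(y)=\int\frac{|g(x)|}{|x-y|^{n-\alpha}}\,dx,\qquad
 [g]_\alpha=\sup_{y\in\Rn}J_\alpha g(y).
\]
The quantities to be estimated are
\[
 K_\alpha=[\theta]_\alpha,\qquad M_\alpha=\bigl[\,|u|^2\bigr]_\alpha,
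 \qquad 1\le\alpha\le2 .
\]
They are invariant under the Navier--Stokes scaling when $\alpha=2$, and subcritical
when $\alpha<2$. For decaying solutions we shall prove, with constants independent of
$\alpha\in[1,2]$, that
\begin{align}
 M_\alpha&\le C(1+K_2K_\alpha),\tag{A}\label{A}\\
 K_\alpha&\le 2[\theta_+]_\alpha+(2-\alpha)M_\alpha+C,\tag{B}\label{B}\\
 \|\theta_+\|_n&\le C\bigl(1+M_2^{1/2}\bigr).\tag{C}\label{C}
\end{align}

\subsection{Ideas of the proof}\leavevmode

\smallskip\noindent\textbf{(i) The Bernoulli function as a Hardy weight.}
When \eqref{eq:NS} is tested with $\eta^2u$, convection and pressure together
contribute $2\int\theta\,\eta u\cdot\nabla\eta$. The classical trace inequality
$\int|\theta||w|^2\le C_nK_2\|\nabla w\|_2^2$, applied to $w=\eta u$, bounds this
term \emph{linearly} in $\|\nabla(\eta u)\|_2$. Hence $K_2$ need not be small. Taking
for $\eta$ a power of $|x-y|$ gives \eqref{A}, which is the main new estimate.

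\smallskip\noindent\textbf{(ii) Crossing the critical exponent.}
At $\alpha=2$ the velocity drops out of \eqref{B}, and the three estimates bound $K_2$
and $\|\theta_+\|_n$. Estimate \eqref{A} is then linear. For $\alpha$ slightly below
$2$ the term $(2-\alpha)M_\alpha$ in \eqref{B} can therefore be absorbed. This gives
a subcritical bound, and the Stokes representation converts it into a bound for
$\|u\|_\infty$.

\smallskip\noindent\textbf{(iii) Decay by absorption.}
The same energy inequality, with a logarithmic cutoff, shows that $u$ is uniformly
small outside a large ball. There the convection term can be absorbed directly in the
norm that measures the optimal decay.

\smallskip
Several ingredients are borrowed. The integral formulation in a weighted space is that
of \cite{LY}. The identity behind \eqref{B} goes back to Frehse--R\r{u}\v{z}i\v{c}ka;
in our notation it appears with $\alpha>2$ in \cite[Lemma~2.10]{LY} and with $\alpha=2$
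in \cite[Lemma~3.2]{WY}. Closing stage~(a) through the Newtonian potential of the
Bernoulli function is the idea of \cite{WY}. The power test behind \eqref{C} is in
\cite{FR95b} and \cite[Lemma~2.8]{LY}, and the exponent $n$ is also the one chosen in
\cite{Ma}. Energy estimates with the weight $|x-y|^{4-n}$ are central to
\cite{FR94a,FR94b}, and our passage to $\alpha<2$ plays the role that hole filling has
in that theory. A logarithmic tail bound was obtained in \cite[Lemma~3.1]{LY} by
selecting a good annulus.

\section{Scalar estimates for Riesz potentials}

Both lemmas of this section are standard, and we include their proofs. The first
contains the usual splitting of a potential (cf.\ \cite{Hed}) and a form of the $3G$
inequality of potential theory.

\begin{lemma}\label{lem:potential}
Let $1\le\alpha<n$. If $1<t<n/\alpha<s\le\infty$ and $\rho>0$, then
\begin{equation}\label{eq:split}
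 [g]_\alpha\le C_{n,\alpha,s,t}
 \bigl(\rho^{\alpha-n/s}\|g\|_s+\rho^{\alpha-n/t}\|g\|_t\bigr).
\end{equation}
Moreover, for $y\in\Rn$, $R>0$ and $\beta>\alpha$,
\begin{gather}
 \jb{y}^{n-\alpha}J_\alpha g(y)\le 2^n\bigl[\jb{\cdot}^{n-\alpha}g\bigr]_\alpha,
 \label{eq:weight}\\
 [\one_{B_R}]_\alpha\le\omega_n+|B_R|,\qquad
 \bigl[\jb{\cdot}^{-\beta}\bigr]_\alpha<\infty.\label{eq:finite}
\end{gather}
\end{lemma}

\begin{proof}
H\"older's inequality on $B_\rho(y)$ and on its complement gives \eqref{eq:split}.
Since $\jb{y}\le2\max\{|x-y|,\jb{x}\}$ and $|x|\le\jb{x}$, we have
\[
 \frac{\jb{y}^{n-\alpha}}{|x-y|^{n-\alpha}}
 \le2^{n-1}\left(\frac{\jb{x}^{n-\alpha}}{|x|^{n-\alpha}}
 +\frac{\jb{x}^{n-\alpha}}{|x-y|^{n-\alpha}}\right).
\]
Integration against $|g(x)|\,dx$ gives \eqref{eq:weight}. For the first bound in
\eqref{eq:finite}, split the integral at $|x-y|=1$. For the second, use
\eqref{eq:split} with $s=\infty$ and $\max\{1,n/\beta\}<t<n/\alpha$.
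\end{proof}

The second lemma is the simplest sufficient condition for the trace inequality. See
\cite{MV} for the general theory.

\begin{lemma}\label{lem:trace}
If $[V]_2<\infty$, then every scalar or vector function $w\in H^1$ satisfies
\[
 \int|V||w|^2\le C_n[V]_2\|\nabla w\|_2^2 .
\]
\end{lemma}

\begin{proof}
By monotone convergence, density and Fatou's lemma, we may assume that $V\ge0$ is
bounded, compactly supported and nonzero, and that $w\in C_c^\infty$ is scalar. The
Newtonian potential $h=J_2V/((n-2)\omega_n)$ is of class $C^1$, satisfies
$0<h\le C_n[V]_2$, and solves $-\Delta h=V$ weakly. Testing with $w^2/h$ gives
\[
 \int\frac{Vw^2}{h}
 =\int\Bigl(2\,\frac wh\,\nabla h\cdot\nabla w-\frac{w^2}{h^2}|\nabla h|^2\Bigr)
 \le\int|\nabla w|^2 .\qedhere
\]
\end{proof}

\section{A priori bounds in the whole space}\label{sec:apriori}

The fundamental solution of the Stokes system is
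\begin{equation}\label{eq:kernels}
 U_{ij}(x)=\frac1{2\omega_n}\left(\frac{\delta_{ij}}{(n-2)|x|^{n-2}}
 +\frac{x_ix_j}{|x|^n}\right),\qquad P_j(x)=\frac{x_j}{\omega_n|x|^n}.
\end{equation}
We write $(U*G)_i=U_{ij}*G_j$ and $P*G=P_j*G_j$, summing over repeated indices.

\begin{lemma}\label{lem:Stokes}
Suppose that $|G(x)|\le\jb{x}^{-n-1}$, and put $u=U*G$, $p=P*G$. Then $u\in C^1$,
$p\in C^0$, and the Stokes system and $L^q$ bounds \eqref{eq:CZ} hold. Furthermore,
\begin{gather}
 |u|\le C_nJ_2G,\qquad |\nabla u|+|p|\le C_nJ_1G,\label{eq:pointwise}\\
 \jb{x}^{n-2}|u(x)|+\jb{x}^{n-1}\bigl(|\nabla u(x)|+|p(x)|\bigr)\le C_n.
 \label{eq:linear-decay}
\end{gather}
\end{lemma}

\begin{proof}
The bounds \eqref{eq:pointwise} follow from $|U(x)|\le C_n|x|^{2-n}$ and
$|\nabla U(x)|+|P(x)|\le C_n|x|^{1-n}$. They imply \eqref{eq:linear-decay} by
\eqref{eq:weight} and \eqref{eq:finite}, used with $\alpha=1,2$ and $\beta=\alpha+1$.
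Approximate $G$ almost everywhere by fields in $C_c^\infty$ that are bounded by
$C_n\jb{x}^{-n-1}$. By dominated convergence, \eqref{eq:CZ} passes to the limit.
Continuity of $\nabla u$ and $p$ follows from \eqref{eq:CZ} with $q>n$.
\end{proof}

Let $X$ be the Banach space of divergence-free fields $v\in C^1(\Rn;\Rn)$ with
\[
 \|v\|_X=\sup_x\Bigl(\jb{x}^{n-5/2}|v(x)|+\jb{x}^{n-3/2}|\nabla v(x)|\Bigr)<\infty .
\]
Since $2n-4\ge n+1$,
\begin{equation}\label{eq:bilinear}
 |(v\cdot\nabla)w|\le\|v\|_X\|w\|_X\jb{x}^{-n-1}\qquad(v,w\in X).
\end{equation}
A \emph{decaying solution with force $f$} is a pair $(u,p)$ such that $u\in X$ and
\begin{equation}\label{eq:integral}
 u=U*G,\qquad p=P*G,\qquad\text{where }G=f-(u\cdot\nabla)u .
\end{equation}
From here to the end of Section~\ref{sec:decay}, $f$ satisfies \eqref{eq:force} and
$(u,p)$ is any such pair. By \eqref{eq:bilinear} and Lemma~\ref{lem:Stokes} it is a
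regular solution of \eqref{eq:NS}, and
\begin{equation}\label{eq:individual}
\begin{gathered}
 |u|\le C_u\jb{x}^{2-n},\qquad |\nabla u|+|p|+|\theta|\le C_u\jb{x}^{1-n},\\
 u\in W^{2,q}(\Rn),\qquad p,\theta\in W^{1,q}(\Rn)\qquad(2\le q<\infty),
\end{gathered}
\end{equation}
where $C_u$ may depend on the solution. We use \eqref{eq:individual} only to justify
integrations by parts and to know that the quantities we absorb are finite. In
particular, $K_\alpha$ and $M_\alpha$ are finite by \eqref{eq:finite}. Also, since
$u\in L^2$ is divergence free,
\begin{equation}\label{eq:orth}
 \int u\cdot\nabla w=0\qquad\text{for all }w\in H^1 .
\end{equation}

\subsection{The localized energy inequality}

\begin{lemma}\label{lem:energy}
For every bounded Lipschitz function $\eta$ on $\Rn$,
\begin{equation}\label{eq:Cacc}
 \|\nabla(\eta u)\|_2\le\bigl\||u|\nabla\eta\bigr\|_2
 +C_n\Bigl(K_2\int|\theta||\nabla\eta|^2\Bigr)^{1/2}+C_n\|\eta f\|_{q_*}.
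\end{equation}
In particular,
\begin{equation}\label{eq:energy}
 \|\nabla u\|_2+\|u\|_{2^*}\le C\|f\|_\infty,\qquad \|\theta\|_{\frac n{n-2}}\le C .
\end{equation}
\end{lemma}

\begin{proof}
Test \eqref{eq:NS} with $\eta^2u\in H^1$. We have
\[
 \nabla u:\nabla(\eta^2u)=|\nabla(\eta u)|^2-|u|^2|\nabla\eta|^2,\qquad
 \bigl((u\cdot\nabla)u+\nabla p\bigr)\cdot u=u\cdot\nabla\theta .
\]
Put $D=\|\nabla(\eta u)\|_2$. Using \eqref{eq:orth} with $w=\eta^2\theta$, we obtain
\[
 D^2=\int|u|^2|\nabla\eta|^2+2\int\theta\,\eta u\cdot\nabla\eta+\int\eta f\cdot\eta u .
\]
By Sobolev's inequality, the last integral is at most $C_n\|\eta f\|_{q_*}D$. By
Cauchy--Schwarz and Lemma~\ref{lem:trace} with $V=\theta$,
\[
 \Bigl|\int\theta\,\eta u\cdot\nabla\eta\Bigr|
 \le\Bigl(\int|\theta||\nabla\eta|^2\Bigr)^{1/2}\Bigl(\int|\theta||\eta u|^2\Bigr)^{1/2}
 \le C_n\Bigl(K_2\int|\theta||\nabla\eta|^2\Bigr)^{1/2}D .
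\]
For $a,b\ge0$, the inequality $D^2\le a^2+bD$ implies $D\le a+b$. This proves
\eqref{eq:Cacc}.

The choice $\eta=1$ and Sobolev's inequality give the first bound in
\eqref{eq:energy}. Hence
$\|G\|_{\frac n{n-1}}\le\|f\|_{\frac n{n-1}}+\|u\|_{2^*}\|\nabla u\|_2\le C$, and
$\|p\|_{\frac n{n-2}}\le C$ by \eqref{eq:pointwise} and \eqref{eq:HLS}. Since
$\||u|^2\|_{\frac n{n-2}}=\|u\|_{2^*}^2$, the second bound follows.
\end{proof}

\begin{lemma}\label{lem:A}
Estimate \eqref{A} holds, with $C$ independent of $\alpha\in[1,2]$.
\end{lemma}

\begin{proof}
Fix $y\in\Rn$ and $\delta>0$. Write $r=|x-y|$, and take
\[
 \eta=\max\{r,\delta\}^{-\gamma},\qquad
 \gamma=\frac{n-2-\alpha}2\in\Bigl(0,\frac{n-3}2\Bigr].
\]
Then $|\nabla\eta|\le\gamma\eta/r$ and $\eta^2/r^2\le r^{\alpha-n}$. Hardy's inequality
\eqref{eq:Hardy} gives
\[
 \bigl\||u|\nabla\eta\bigr\|_2\le\gamma\Bigl\|\frac{\eta u}r\Bigr\|_2
 \le\frac{n-3}{n-2}\,\|\nabla(\eta u)\|_2 ,
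\]
so the first term on the right of \eqref{eq:Cacc} can be absorbed. For the other two
terms, \eqref{eq:force} and \eqref{eq:finite} with $\alpha+2\le4<n$ give
\[
 \int|\theta||\nabla\eta|^2\le\gamma^2K_\alpha,\qquad
 \|\eta f\|_{q_*}^2\le C\|\eta f\|_2^2\le C[\one_{B_{R_0}}]_{\alpha+2}\le C .
\]
Using Hardy's inequality once more, we find
\[
 \int\frac{\eta^2|u|^2}{r^2}\le C_n\|\nabla(\eta u)\|_2^2\le C(1+K_2K_\alpha).
\]
As $\delta\downarrow0$, the left side increases to $J_\alpha(|u|^2)(y)$.
\end{proof}

\subsection{The pressure identity and the Bernoulli equation}

\begin{lemma}\label{lem:B}
Estimate \eqref{B} holds, with $C$ independent of $\alpha\in[1,2]$.
\end{lemma}

\begin{proof}
Fix $y$, and write $z=x-y$, $r=|z|$ and $\Phi=r^{\alpha-n}z$. Then
\[
 \partial_j\Phi_i=r^{\alpha-n}\Bigl(\delta_{ij}-(n-\alpha)\frac{z_iz_j}{r^2}\Bigr),
 \qquad \Div\Phi=\alpha r^{\alpha-n}.
\]
Choose $\chi_k\in C_c^\infty(0,\infty)$ equal to $1$ on $[1/k,k]$, with
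$|\chi_k(r)|+r|\chi_k'(r)|$ bounded uniformly in $k$. The radial field
$\Phi^k=\chi_k(r)\Phi$ is the gradient of a function in $C_c^\infty(\Rn)$, so
$\int u\cdot\Delta\Phi^k=0$. Testing \eqref{eq:NS} with $\Phi^k$ therefore gives
\[
 \int\bigl(u_iu_j\partial_j\Phi^k_i+p\Div\Phi^k+f\cdot\Phi^k\bigr)=0 .
\]
The integrand is bounded by $C_n(|u|^2+|\theta|+r|f|)r^{\alpha-n}$, which is
integrable. Letting $k\to\infty$ and substituting $p=\theta-\frac12|u|^2$, we get
\[
 \int\Bigl(\alpha\theta+\frac{2-\alpha}2|u|^2+f\cdot z\Bigr)r^{\alpha-n}\,dx
 =(n-\alpha)\int(u\cdot z)^2\,r^{\alpha-n-2}\,dx\ge0 .
\]
Since $1\le\alpha\le2$, it follows that
$-\int\theta\,r^{\alpha-n}\,dx\le(2-\alpha)M_\alpha+[f]_{\alpha+1}$. The last term is at
most $C$ by \eqref{eq:finite}. Now use $|\theta|=2\theta_+-\theta$ and take the
supremum over $y$.
\end{proof}

\begin{lemma}\label{lem:C}
Estimate \eqref{C} holds.
\end{lemma}

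\begin{proof}
The scalar product of the momentum equation with $u$, and its divergence, read
\[
 -\Delta\tfrac12|u|^2+u\cdot\nabla\theta=f\cdot u-|\nabla u|^2,\qquad
 -\Delta p=\partial_iu_j\,\partial_ju_i-\Div f .
\]
Add these equations and use $\partial_iu_j\,\partial_ju_i\le|\nabla u|^2$. By
\eqref{eq:individual} and density, we obtain
\begin{equation}\label{eq:Bernoulli}
 \int\nabla\theta\cdot\nabla\varphi+\int\varphi\,u\cdot\nabla\theta
 \le\int f\cdot(\varphi u+\nabla\varphi)\qquad\text{for }0\le\varphi\in H^1 .
\end{equation}
Since $\theta\in H^1\cap L^\infty$, we have $\theta_+^m\in H^1$ for all $m\ge1$. Take
$\varphi=\theta_+^{n-3}$, and put $\psi=\theta_+^{(n-2)/2}$. The second integral in
\eqref{eq:Bernoulli} vanishes, by \eqref{eq:orth} with $w=\theta_+^{n-2}$. The chain
rule and H\"older's inequality, with $\frac2n+\frac{n-4}{2n}+\frac12=1$, now give
\begin{align*}
 \|\nabla\psi\|_2^2
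 &\le C_n\int|f|\,\theta_+^{(n-4)/2}\bigl(|u|\psi+|\nabla\psi|\bigr)\\
 &\le C_n\|f\|_{n/2}\,\|\theta_+\|_n^{(n-4)/2}\bigl(\|\psi u\|_2+\|\nabla\psi\|_2\bigr).
\end{align*}
By Lemma~\ref{lem:trace} with $V=|u|^2$, we have
$\|\psi u\|_2\le C_nM_2^{1/2}\|\nabla\psi\|_2$. Hence
\[
 \|\theta_+\|_n^{(n-2)/2}=\|\psi\|_{2^*}\le C_n\|\nabla\psi\|_2
 \le C\bigl(1+M_2^{1/2}\bigr)\|\theta_+\|_n^{(n-4)/2},
\]
and \eqref{C} follows.
\end{proof}

\subsection{Closing the three estimates}

\begin{proposition}\label{prop:sup}
We have $K_2+\|u\|_\infty\le C$.
\end{proposition}

\begin{proof}
Let $1<\alpha\le2$. Since $\alpha<n-2$, we may take $s=n$ and $t=\frac n{n-2}$ in
\eqref{eq:split}. Together with \eqref{eq:energy}, this gives
\begin{equation}\label{eq:theta-plus}
 [\theta_+]_\alpha\le C_\alpha\bigl(\rho^{\alpha-1}\|\theta_+\|_n+\rho^{\alpha+2-n}\bigr)
 \qquad(\rho>0),
\end{equation}
where $C_\alpha$ depends only on $\alpha$, $n$, $R_0$, $\Lambda$.

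\proofstep{I}{The critical bound}
Take $\alpha=2$. Estimates \eqref{C} and \eqref{A} give $\|\theta_+\|_n\le C(1+K_2)$.
By \eqref{B} and \eqref{eq:theta-plus},
\[
 K_2\le C\rho\,(1+K_2)+C\rho^{4-n}+C .
\]
Choosing $\rho$ so that $C\rho=\frac12$, we obtain $K_2+\|\theta_+\|_n\le C$.

\proofstep{II}{A subcritical bound}
By Step~I and \eqref{A}, there is $C_0=C_0(n,R_0,\Lambda)\ge1$ such that
$M_\alpha\le C_0(1+K_\alpha)$ for all $\alpha\in[1,2]$. Now fix
\[
 \alpha=2-\frac1{2C_0}\in\Bigl[\frac32,2\Bigr).
\]
Step~I and \eqref{eq:theta-plus} with $\rho=1$ give $[\theta_+]_\alpha\le C$. Thus
\eqref{B} yields $M_\alpha\le C+\frac12M_\alpha$, and so $M_\alpha\le C$.

\proofstep{III}{The supremum bound}
Integration by parts in \eqref{eq:integral} gives
$u_i=U_{ij}*f_j-(\partial_kU_{ij})*(u_ju_k)$. Let $A=\|u\|_\infty$, which we may assume
to be positive. Splitting $J_1(|u|^2)$ at distance $\rho$, we get
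\[
 A\le C+C_nM_1\le C+C_n\bigl(\rho A^2+\rho^{1-\alpha}M_\alpha\bigr).
\]
The choice $\rho=A^{-2/\alpha}$ gives $A\le C+CA^{2-2/\alpha}$. The exponent is less
than $1$ because $\alpha<2$. Therefore $A\le C$.
\end{proof}

\section{Completing the construction}

\subsection{Smallness of the tail and uniform decay}\label{sec:decay}

\begin{lemma}\label{lem:tail}
Given $\varepsilon>0$, one can find $R=R(\varepsilon,n,R_0,\Lambda)>R_0$ such that
$[u\one_{\{|x|\ge R\}}]_1\le\varepsilon$.
\end{lemma}

\begin{proof}
For $L>0$, let $R=e^LR_0$ and $\eta=\min\{1,L^{-1}\log_+(|x|/R_0)\}$. Then $\eta f=0$,
$\eta=1$ outside $B_R$, and $\|\nabla\eta\|_n^n=\omega_nL^{1-n}$. Apply the Sobolev and
H\"older inequalities in \eqref{eq:Cacc}, and then use \eqref{eq:energy} and
Proposition~\ref{prop:sup}:
\[
 \|\eta u\|_{2^*}\le C_n\Bigl(\|u\|_{2^*}+K_2^{1/2}\|\theta\|_{\frac n{n-2}}^{1/2}\Bigr)
 \|\nabla\eta\|_n\le CL^{-(n-1)/n}.
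\]
Since $2^*<n$ and $\|u\|_\infty\le C$, estimate \eqref{eq:split} with $s=\infty$ and
$t=2^*$ gives
\[
 [u\one_{\{|x|\ge R\}}]_1\le C\rho+C\rho^{(4-n)/2}L^{-(n-1)/n}.
\]
Choose first $\rho$ small and then $L$ large.
\end{proof}

\begin{proposition}\label{prop:decay}
Every decaying solution whose force satisfies \eqref{eq:force} obeys \eqref{eq:decay}.
\end{proposition}

\begin{proof}
By \eqref{eq:pointwise}, Proposition~\ref{prop:sup}, and \eqref{eq:split} with
$s=\infty$ and $t=2$,
\[
 \|\nabla u\|_\infty\le C\|f\|_\infty+C[\nabla u]_1
 \le C\|f\|_\infty+C\rho\|\nabla u\|_\infty+C\rho^{1-n/2}\|\nabla u\|_2 .
\]
Taking $\rho$ small and using \eqref{eq:energy}, we get
$\|\nabla u\|_\infty\le C\|f\|_\infty$. Consequently $\|G\|_\infty\le C\|f\|_\infty$.

Now let $N=\sup_x\jb{x}^{n-1}(|\nabla u(x)|+|p(x)|)$, which is finite by
\eqref{eq:individual}. Let $R>R_0$. For $|x|\ge R$ the force vanishes, and so
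$\jb{x}^{n-1}|G|\le N|u|$ there. By \eqref{eq:pointwise} and \eqref{eq:weight},
\[
 N\le C_n\bigl[\jb{\cdot}^{n-1}G\bigr]_1
 \le C_n(1+R)^{n-1}[\one_{B_R}]_1\|G\|_\infty+C_n[u\one_{\{|x|\ge R\}}]_1\,N .
\]
Lemma~\ref{lem:tail} provides $R=R(n,R_0,\Lambda)$ for which the last term is at most
$N/2$. Hence $N\le C\|f\|_\infty$. Finally, $u$ tends to zero at infinity, so
integrating $\nabla u$ along a ray gives $|u(x)|\le N\jb{x}^{2-n}/(n-2)$.
\end{proof}

\subsection{Compactness and the fixed point}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $v\in X$, define $Tv=U*(f-(v\cdot\nabla)v)$.

\proofstep{I}{Continuity and compactness}
By Lemma~\ref{lem:Stokes} and \eqref{eq:bilinear}, $T$ maps $X$ into itself, and
\[
 \|Tv-Tw\|_X\le C_n(\|v\|_X+\|w\|_X)\|v-w\|_X .
\]
Let $(v_k)$ be bounded in $X$. By the same lemma, $(Tv_k)$ is bounded in $W^{2,2n}(\Rn)$,
so a subsequence converges in $C^1$ on every ball. By \eqref{eq:linear-decay},
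\[
 \jb{x}^{n-5/2}|Tv_k(x)|+\jb{x}^{n-3/2}|\nabla Tv_k(x)|=O\bigl(\jb{x}^{-1/2}\bigr)
\]
uniformly in $k$. The subsequence therefore converges in $X$, and $T$ is compact.

\proofstep{II}{Existence}
Suppose that $v=\tau Tv$ with $0\le\tau\le1$. If $\tau=0$, then $v=0$. Otherwise
$u=\tau v$ satisfies
\[
 u=U*\bigl(\tau^2f-(u\cdot\nabla)u\bigr),
\]
so it is the velocity of a decaying solution with force $\tau^2f$. This force satisfies
\eqref{eq:force}, and Proposition~\ref{prop:decay} gives
$\|u\|_X\le C\tau^2\|f\|_\infty$. Thus $\|v\|_X\le C$. By Theorem~\ref{thm:LS}, $T$ has
a fixed point $u$. With $p$ defined by \eqref{eq:integral}, the pair $(u,p)$ is a
decaying solution with force $f$. It is therefore a regular solution of \eqref{eq:NS},
and it satisfies \eqref{eq:decay} by Proposition~\ref{prop:decay}.

\proofstep{III}{Smooth forces}
Let $f\in C_c^\infty$. Suppose that $u\in W^{k+1,q}(\Rn)$ for all $2\le q<\infty$, which
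holds for $k=1$ by \eqref{eq:individual}. By H\"older's inequality, $G\in W^{k,q}(\Rn)$
for all such $q$. The maps $G\mapsto\nabla^2u$ and $G\mapsto\nabla p$ are bounded on
$L^q$ and commute with translations, so they preserve $W^{k,q}(\Rn)$. Hence
$u\in W^{k+2,q}(\Rn)$ and $p\in W^{k+1,q}(\Rn)$. By induction, $u$ and $p$ are smooth.
\end{proof}

\appendix
\section{The classical results used}\label{app}

For $n\ge3$, $w\in H^1$ and $y\in\Rn$, the inequalities of Sobolev and Hardy state that
\begin{equation}\label{eq:Hardy}
 \|w\|_{2^*}\le C_n\|\nabla w\|_2,\qquad
 \Bigl\|\frac{w}{|\cdot-y|}\Bigr\|_2\le\frac2{n-2}\|\nabla w\|_2 .
\end{equation}
They extend to vector fields by summing over components. We use one case of the
Hardy--Littlewood--Sobolev inequality \cite[Chapter~V]{Stein}:
\begin{equation}\label{eq:HLS}
 \|J_1g\|_{\frac n{n-2}}\le C_n\|g\|_{\frac n{n-1}} .
\end{equation}
For $G\in C_c^\infty(\Rn;\Rn)$ and the kernels \eqref{eq:kernels}, the potentials
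$u=U*G$ and $p=P*G$ solve the Stokes system and obey the Calder\'on--Zygmund bounds
\cite[Section~IV.2]{Galdi}:
\begin{equation}\label{eq:CZ}
\begin{gathered}
 -\Delta u+\nabla p=G,\qquad \Div u=0,\\
 \|\nabla^2u\|_q+\|\nabla p\|_q\le C_{n,q}\|G\|_q\qquad(1<q<\infty).
\end{gathered}
\end{equation}
Finally, we use Schaefer's form of the Leray--Schauder theorem.

\begin{theorem}[{\cite[Theorem~11.3]{GT}}]\label{thm:LS}
Let $X$ be a Banach space, and let $T:X\to X$ be continuous and send bounded sets to
relatively compact sets. If
$\{v\in X: v=\tau Tv\text{ for some }\tau\in[0,1]\}$ is bounded, then $T$ has a fixed
point.
\end{theorem}

\end{document}
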